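\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Tr}{\,\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Boundary entanglement entropy\\ at an arbitrary angle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute the R\'enyi and entanglement entropies of a free massive scalar field in a $d$-dimensional half-space when a plane entangling surface meets the boundary at an arbitrary angle $\theta$. The contribution of the intersection is governed by the boundary-corner functions $b^D(\theta)$ and $b^N(\theta)$ of the Dirichlet and Neumann conditions. Away from the right angle these functions have been known individually only from the lattice. We obtain both of them exactly, from one and the same family of solutions of the sixth Painlev\'e equation. Their expansions are evaluated in closed form through order $\cos^6\theta$. The leading coefficients are $3/128$ and $-1/128$, as had been conjectured from numerical data. For integer R\'enyi index we show that the Dirichlet function is a convergent series in $\cos^2\theta$ with positive coefficients, and that the Robin flow from the Neumann to the Dirichlet phase is monotonic at every angle.
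\end{abstract}

\newpage

\section{Introduction}

The vacuum entanglement between two regions of space is dominated by the neighbourhood of the surface $\Sigma$ that separates them \cite{EE}. If space has a boundary, $\Sigma$ may end on it along a surface $P$. The entropy then acquires a term localized at $P$, which is sensitive to the boundary condition.

For a free scalar field this term was computed in three dimensions in \cite{FS}. Berthiere and Solodukhin \cite{BS} found it in any dimension, for Neumann, Dirichlet and Robin conditions, and showed that it decreases with the Robin coupling. These calculations require $\Sigma$ to be orthogonal to the boundary. Only then is the rotation around $\Sigma$ a symmetry, so that the Sommerfeld formula can be used.

For a general angle $\theta$ the entropy in $d=3$ contains a term $b(\theta)\ln\epsilon$ with a universal coefficient, the boundary-corner function. It is known in holographic models \cite{holo}. For the free scalar a formula based on the conformal anomaly was proposed in \cite{FS}, but it disagrees with the lattice calculation of Berthiere \cite{B}. Berthiere and Witczak-Krempa \cite{BW} observed that the sum $b^D(\theta)+b^N(\theta)$ equals the corner function of a wedge of angle $2\theta$ in infinite space, which had been found by Casini and Huerta \cite{CH,CHL}. They also proposed, from the lattice data, the values $3/128$ and $-1/128$ for the coefficients of $(\theta-\pi/2)^2$ in $b^D$ and $b^N$. To our knowledge neither these numbers nor the two separate functions have been derived.

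In this paper we solve the problem for all angles. The result is given by equations (\ref{SP}), (\ref{ode}), (\ref{init}) and (\ref{main}). The reduction to a two-dimensional problem follows \cite{CH}. So does the idea of acting with symmetries on singular solutions, which goes back to \cite{Myers}. The additional ingredient is that the rotations broken by the boundary turn Neumann solutions into Dirichlet ones and conversely, so that the two problems together obey a closed system of equations.

Section 2 sets up the replica calculation, and Section 3 reduces it to a problem on a hemisphere. The differential equations are derived in Section 4 and the entropy in Section 5. Section 6 contains the expansion around the right angle. Inequalities and the Robin flow are discussed in Sections 7 and 8, and Section 9 is a summary.

\section{Replica method and the contribution of the intersection}

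We take Euclidean coordinates $(\tau,x,y,z_1,\dots,z_{d-3})$, $d\geq3$, with the boundary at $y=0$. The entangling surface is the half-plane
\begin{equation}
\Sigma:\qquad \tau=0\,,\quad (x,y)=\rho\,(\cos\theta,\sin\theta)\,,\quad \rho\geq 0\,.
\end{equation}
By reflection symmetry we may assume $0<\theta\leq\pi/2$. For integer $n\geq 2$ the R\'enyi entropy of a real scalar of mass $m>0$ is
\begin{equation}
S_n=-\frac{1}{2(n-1)}\int_{\epsilon^2}^\infty\frac{ds}{s}\left(\Tr {\cal K}_n-n\Tr {\cal K}_1\right),
\label{Sn}
\end{equation}
where ${\cal K}_n$ is the heat kernel on the $n$-fold cover branched over $\Sigma$. As in \cite{BS}, the field is regular at $\Sigma$.

A Fourier transform over the sheets splits the field into sectors which acquire a phase $e^{2\pi i a}$ around $\Sigma$, with $a=k/n$. The mass and the directions $z_i$ give an overall factor $A(P)e^{-m^2s}(4\pi s)^{-(d-3)/2}$, where $A$ denotes the area. What remains is the massless heat kernel $K_a$ in the coordinates $X=(\tau,x,y)$. It has the Feynman--Kac representation
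\begin{equation}
K_a(X,X,s)=K_0^{N}(X,X,s)\;\mathbb{E}\left[e^{2\pi i a{\cal N}}\chi\right].
\label{FK}
\end{equation}
The average is over closed reflecting Brownian paths, and $\cal N$ is the winding number around $\Sigma$. If $\ell$ is the local time of the path at the boundary, the weight is $\chi=1$ for the Neumann condition, $\chi=\mathbf 1_{\ell=0}$ for the Dirichlet condition, and $\chi=e^{-h\ell}$ for the Robin condition $(\partial_y-h)\phi=0$ \cite{Pap}. Until Section 8 we consider the first two cases.

Only winding paths contribute to $K_a-K_0$. This difference feels the boundary only through paths that both wind and touch it, and their weight is Gaussian-small in $|X|/\sqrt s$. Hence, for large $R$,
\begin{equation}
\int_{|X|<R}d^3X\,(K_a-K_0)(X,X,s)=-\frac{a(1-a)}{2}\frac{R}{\sqrt{4\pi s}}+C_a(\theta)+o(1)\,.
\label{Ca}
\end{equation}
The first term is the usual one for a line in infinite space. By scale invariance $C_a$ does not depend on $s$. Inserting (\ref{Ca}) in (\ref{Sn}) gives
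\begin{align}
S_n&=\frac{n+1}{24n}\frac{A(\Sigma)}{(4\pi)^{(d-2)/2}}\int_{\epsilon^2}^\infty ds\,\frac{e^{-m^2s}}{s^{d/2}}+S_n(P)\,,\nonumber\\
S_n(P)&=-\frac{b_n(\theta)}{2}\frac{A(P)}{(4\pi)^{(d-3)/2}}\int_{\epsilon^2}^\infty ds\,\frac{e^{-m^2s}}{s^{(d-1)/2}}\,,\qquad
b_n=\frac{1}{n-1}\sum_{k=1}^{n-1}C_{k/n}\,.
\label{SP}
\end{align}
Thus the same function $b_n(\theta)$ appears for all dimensions and masses. In $d=3$ one has $S_n(P)\simeq b_n(\theta)\ln(m\epsilon)$. In this notation the Neumann and Dirichlet results of \cite{BS} are
\begin{equation}
b_n^D(\pi/2)=-b_n^N(\pi/2)=\frac{n+1}{48n}\,.
\label{right}
\end{equation}

For the entanglement entropy, $n=1$, we use the standard continuation \cite{CH2,CHL},
\begin{equation}
\frac{1}{n-1}\sum_{k=1}^{n-1}f(k/n)\ \longrightarrow\ \int_0^\infty\frac{\pi\,dt}{\cosh^2\pi t}\,f(\tfrac12+it)\,.
\label{cont}
\end{equation}
This rule is exact for each mode of a Gaussian state. Indeed, a mode with symplectic eigenvalue $\nu$ has $f(a)=\frac12\ln[1+(4\nu^2-1)\sin^2\pi a]$. Taking $\tanh\pi t$ as the variable, the integral gives its entropy $(\nu+\frac12)\ln(\nu+\frac12)-(\nu-\frac12)\ln(\nu-\frac12)$. We shall therefore need $C_a$ in the whole strip $0<{\rm Re}\,a<1$.

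\section{Reduction to a hemisphere}

\subsection{Radial integration}

The half-space is a cone over the hemisphere $|X|=1$, $y\geq0$. The entangling surface pierces the hemisphere at a point $O$, at distance $\theta$ from its edge. Let $G_p$ be the Green function of $-\Delta+p^2+\frac14$ on the hemisphere, with twist $a$ around $O$. The Kontorovich--Lebedev transform gives the massive Green function on the cone,
\begin{equation}
\frac{2}{\pi^2\sqrt{\rho\rho'}}\int_0^\infty dp\,p\sinh(\pi p)\,{\rm K}_{ip}(m\rho)\,{\rm K}_{ip}(m\rho')\,G_p\,,
\label{KL}
\end{equation}
where $\rho=|X|$ and ${\rm K}_{ip}$ is the Macdonald function.

We take the trace and subtract its value at $\theta=\pi/2$. The two hemispheres are locally isometric, so their heat traces differ by $O(e^{-{\rm const}/s})$ at small $s$. The difference of $\Tr G_p$ is then exponentially small at large $p$, and the integrations over $p$ and $\rho$ may be exchanged. By (\ref{Ca}) the subtracted trace of (\ref{KL}) equals $[C_a(\theta)-C_a(\pi/2)]/m^2$. Using $\int_0^\infty \rho\,{\rm K}_{ip}^2(m\rho)\,d\rho=\pi p/(2m^2\sinh\pi p)$ we find
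\begin{equation}
C_a(\theta)-C_a(\pi/2)=\frac1\pi\int_0^\infty dp\,p^2\,\Big[\Tr G_p\Big]_{\pi/2}^{\theta}\,.
\label{CG}
\end{equation}

\subsection{Singular solutions}

Let $(r,\psi)$ be polar coordinates centred at $O$, with $\psi=0$ the direction of increasing $\theta$, and set $\zeta=\tan(r/2)e^{i\psi}$. The equation $\Delta f=(p^2+\frac14)f$ has the local solutions
\begin{gather}
e_\nu=e^{i\nu\psi}F_\nu(r)\,,\qquad \tilde e_\nu=e^{-i\nu\psi}F_\nu(r)\,,\nonumber\\
F_\nu(r)=\frac{\tan^\nu(r/2)}{\Gamma(1+\nu)}\;{}_2F_1\Big(\tfrac12+ip,\tfrac12-ip;1+\nu;\sin^2\frac r2\Big)\,.
\label{F}
\end{gather}
A solution with twist $a$ is expanded near $O$ in $e_{a+j}$ and $\tilde e_{-a+j}$, $j\in\mathbb Z$. We call the terms with ${\rm Re}\,\nu<0$ its principal part. The calculation rests on the following fact.

\medskip
\noindent{\it For $0<{\rm Re}\,a<1$ and either boundary condition, there is exactly one solution with a given finite principal part. It is holomorphic in $a$ and smooth in $\theta$ and $p$.}
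\medskip

To prove uniqueness, suppose that $f$ has no principal part. The semicircle $\tau=0$ cuts the hemisphere into two congruent halves and consists of two arcs, $\psi=0$ and $\psi=\pm\pi$. Let $\Omega$ be the Dirichlet-to-Neumann operator of one half on this semicircle. It is strictly positive. The limits of $f$ from the two sides have the form $f_1+e^{\pm i\pi a}f_2$, with $f_1$ and $f_2$ supported on the respective arcs. Each of them has finite energy because $f$ vanishes as a power of $r$ at $O$. Matching the normal derivatives on each arc and pairing with $f_1$ or $f_2$ gives
\begin{equation}
(f_1,\Omega f_1)=-\cos\pi a\,(f_1,\Omega f_2)\,,\qquad (f_2,\Omega f_2)=-\cos\pi a\,(f_2,\Omega f_1)\,.
\end{equation}
Unless $f=0$, the Cauchy--Schwarz inequality requires $\cos^2\pi a$ to be real and at least $1$. This does not happen in the strip.

To prove existence, remove a disc around $O$, so small that $F_\nu\neq0$ on its rim for all ${\rm Re}\,\nu>0$. Prescribing the principal part amounts to an inhomogeneous boundary condition on the rim. This condition is diagonal in the angular modes, with multiplier $\sin r\,F_\nu'/F_\nu=\nu+O(1)$, ${\rm Re}\,\nu>0$. After the twist is removed by the factor $e^{ia\psi}$, the exterior problem is coercive up to a compact perturbation. It is therefore Fredholm of index zero, and by uniqueness it is invertible. The inverse inherits the holomorphic and smooth dependence on the parameters.

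We label the boundary conditions by $\eta=+$ (Neumann) and $\eta=-$ (Dirichlet), and introduce the solutions
\begin{align}
U_\eta&=e_{a-1}+\alpha_\eta\, e_a+\beta_\eta\,\tilde e_{1-a}+\hat\beta_\eta\,\tilde e_{2-a}+\dots\,,\nonumber\\
V_\eta&=\tilde e_{-a}+\gamma_\eta\, e_a+\delta_\eta\,\tilde e_{1-a}+\dots\,.
\label{UV}
\end{align}
The dots stand for the remaining regular terms. For real $a$ all coefficients are real, since complex conjugation combined with $\psi\to-\psi$ is a symmetry. The Wronskian
\begin{equation}
2\pi\sin r\,(F_{-\nu}F_\nu'-F_\nu F_{-\nu}')=4\sin\pi\nu
\label{Wr}
\end{equation}
is the same for $\nu=a$ and $\nu=1-a$. Green's identity for $U_\eta$ and $\overline V_\eta$ therefore gives $\delta_\eta=\alpha_\eta$. The reflection $\psi\to-\psi$ alone exchanges $U$ with $V$ and $a$ with $1-a$, so that
\begin{equation}
\alpha_\eta(a)=\alpha_\eta(1-a)\,,\qquad\gamma_\eta(a)=\beta_\eta(1-a)\,.
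\label{refl}
\end{equation}
These relations extend to complex $a$ by analyticity.

\subsection{Variation with the angle}

Let $a$ be real, and omit the label $\eta$. As a point $\omega$ approaches $O$, Green's identity and (\ref{Wr}) give
\begin{equation}
G_p(\omega,\omega')=\frac{e_a(\omega)\overline V(\omega')+\tilde e_{1-a}(\omega)\overline U(\omega')}{4\sin\pi a}+\dots\,.
\end{equation}
The derivative $\partial_\theta G_p$ at fixed $\omega,\omega'$ solves the homogeneous equation. Since $\partial_\theta\zeta=-\frac12(1+\zeta^2)$, the principal parts of $\partial_\theta e_a$ and $\partial_\theta\tilde e_{1-a}$ are $-\frac12e_{a-1}$ and $-\frac12\tilde e_{-a}$. By uniqueness,
\begin{equation}
\partial_\theta G_p(\omega,\omega')=-\frac{U(\omega)\overline V(\omega')+V(\omega)\overline U(\omega')}{8\sin\pi a}\,.
\label{Had}
\end{equation}
Denote by a dot the derivative with respect to $p^2$. Then $(-\Delta+p^2+\frac14)\dot U=-U$, and $\dot U=\dot\alpha e_a+\dot\beta\tilde e_{1-a}+o(r)$ near $O$. Green's identity for $\dot U$ and $\overline V$ gives $\int U\overline V=-4\sin(\pi a)\,\dot\alpha$. The trace of (\ref{Had}) is therefore $\partial_\theta\Tr G_p=\dot\alpha$. We insert this in (\ref{CG}) and integrate by parts in $p$, with the result
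\begin{equation}
\partial_\theta C_a=-\frac{1}{2\pi}\int_0^\infty dp\;\alpha_\eta\,.
\label{dC}
\end{equation}
There is no term at $p=\infty$ because $\alpha_\eta$ decays exponentially, as shown in Section 5.2.

\section{Neumann and Dirichlet conditions: a closed system}

\subsection{Action of the rotations}

The complexified rotations of the sphere are generated by
\begin{equation}
L_-=\partial_\zeta+\bar\zeta^2\partial_{\bar\zeta}\,,\qquad L_+=\partial_{\bar\zeta}+\zeta^2\partial_\zeta\,,\qquad J=\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}\,.
\end{equation}
They commute with $\Delta$, and a comparison of the leading powers of $\zeta$ shows that
\begin{equation}
L_-e_\nu=e_{\nu-1}\,,\qquad L_+e_\nu=\left[p^2+(\nu+\tfrac12)^2\right]e_{\nu+1}\,,\qquad Je_\nu=\nu e_\nu\,.
\end{equation}
The same relations hold for $\tilde e_\nu$ with $L_+\leftrightarrow L_-$ and $J\to-J$. Up to constant factors, the rotations about the three coordinate axes are
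\begin{gather}
R_\tau=\tfrac12(L_-+L_+)\,,\qquad R_x=\cos\theta\,J+\tfrac12\sin\theta\,(L_--L_+)\,,\nonumber\\
R_y=\sin\theta\,J-\tfrac12\cos\theta\,(L_--L_+)\,.
\end{gather}
The generator $R_y$ preserves each boundary condition. The other two are odd under $y\to-y$. Since Neumann and Dirichlet solutions extend across the edge as even and odd functions, $R_\tau$ and $R_x$ exchange them. Finally, $\partial_\theta=D_\theta-R_\tau$, where $D_\theta$ differentiates only the coefficients in (\ref{UV}).

We form the combinations that do not contain $L_-$,
\begin{align}
R_x-\sin\theta\,R_\tau&=\cos\theta\,J-\sin\theta\,L_+\,,\nonumber\\
\cos\theta\,\partial_\theta-R_y&=\cos\theta\,(D_\theta-L_+)-\sin\theta\,J\,.
\end{align}
The first exchanges the boundary conditions and the second preserves them. Acting on $U_\eta$ and reading off the principal parts, we conclude that
\begin{align}
(R_x-\sin\theta\,R_\tau)\,U_\eta&=(a-1)\cos\theta\;U_{-\eta}-\sin\theta\,\beta_\eta V_{-\eta}\,,\nonumber\\
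(\cos\theta\,\partial_\theta-R_y)\,U_\eta&=(1-a)\sin\theta\;U_\eta-\cos\theta\,\beta_\eta V_\eta\,.
\label{Ward}
\end{align}
From now on we write
\begin{equation}
\mu=a-\tfrac12\,,\qquad c=p^2+\mu^2\,.
\end{equation}
The coefficients of $e_a$ in (\ref{Ward}) give
\begin{align}
\beta_\eta\gamma_{-\eta}&=c-\cot\theta\,\left[a\alpha_\eta+(1-a)\alpha_{-\eta}\right],\label{s1}\\
\partial_\theta(\alpha_\eta\cos\theta)&=(c-\beta_\eta\gamma_\eta)\cos\theta\,.\label{s2}
\end{align}
The coefficients of $\tilde e_{1-a}$ give $\hat\beta_\eta=\alpha_{-\eta}\beta_\eta-(1-a)\cot\theta\,(\beta_\eta-\beta_{-\eta})$ and $\partial_\theta\beta_\eta=\hat\beta_\eta-\alpha_\eta\beta_\eta$. Eliminating $\hat\beta_\eta$ and using (\ref{refl}), we close the system:
\begin{align}
\partial_\theta\beta_\eta&=-(\alpha_\eta-\alpha_{-\eta})\beta_\eta-(1-a)\cot\theta\,(\beta_\eta-\beta_{-\eta})\,,\nonumber\\
\partial_\theta\gamma_\eta&=-(\alpha_\eta-\alpha_{-\eta})\gamma_\eta-a\cot\theta\,(\gamma_\eta-\gamma_{-\eta})\,.
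\label{s3}
\end{align}

\subsection{Reduction to two functions}

Write $\alpha_\pm=\alpha_0\pm\alpha_1$, and likewise for $\beta$ and $\gamma$. Let $\Lambda=\beta_0\gamma_1+\beta_1\gamma_0$. Equations (\ref{s1}) become
\begin{equation}
\beta_0\gamma_0-\beta_1\gamma_1=c-\alpha_0\cot\theta\,,\qquad \beta_0\gamma_1-\beta_1\gamma_0=2\mu\,\alpha_1\cot\theta\,.
\label{con}
\end{equation}
We define two functions $w$ and $q$ by
\begin{equation}
\alpha_\pm=w\cot\theta\mp q\cos\theta\,.
\label{wq}
\end{equation}
At $\theta=\pi/2$ the angular modes decouple and $\alpha_\pm=0$, so $w$ and $q$ are smooth there. From (\ref{s2}), (\ref{s3}) and (\ref{con}) we obtain
\begin{gather}
\partial_\theta w=2\tan\theta\Big(\frac{w}{\sin^2\theta}-\beta_1\gamma_1\Big)\,,\qquad
\partial_\theta(\alpha_1\cos\theta)=-\Lambda\cos\theta\,,\qquad
\partial_\theta(\beta_0\gamma_0)=-2\alpha_1\Lambda\,,\nonumber\\
\partial_\theta(\Lambda\sin\theta)=-4\alpha_1\sin\theta\,\left(\beta_0\gamma_0+\beta_1\gamma_1+\mu^2\cot^2\theta\right).
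\label{four}
\end{gather}
It follows that $Z=\beta_0\gamma_0-c-w-\alpha_1^2$ obeys $\partial_\theta Z=2Z\tan\theta$. Thus $Z={\rm const}/\cos^2\theta$, and regularity at the right angle forces $Z=0$. Together with (\ref{con}) this gives
\begin{equation}
\beta_0\gamma_0=c+w+\alpha_1^2\,,\qquad\beta_1\gamma_1=\frac{w}{\sin^2\theta}+\alpha_1^2\,.
\label{prod}
\end{equation}
We now pass to the variable $u=\cos^2\theta$ and denote $d/du$ by a prime. Then $\alpha_1^2=uq^2$ and $\Lambda=-2\sin\theta\,(uq)'$. The first and last equations in (\ref{four}) take the form
\begin{equation}
\boxed{\;w'=q^2\,,\qquad \big[(1-u)(uq)'\big]'=q\left[p^2+w+2uq^2+\frac{\mu^2+w}{1-u}\right].\;}
\label{ode}
\end{equation}

To fix the initial data, note that for $\theta=\pi/2$ the edge is the circle $r=\pi/2$. The Dirichlet condition gives $\beta_-=-F_{a-1}/F_{1-a}$ and $\gamma_-=-F_{-a}/F_a$. The Neumann condition gives the same ratios with $F$ replaced by $\partial_rF$. The required values of these Legendre functions are \cite[\S14.5]{DLMF}
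\begin{equation}
F_\nu(\tfrac\pi2)=\frac{2^{-\nu}\sqrt\pi}{|\Gamma(\frac34+\frac{\nu+ip}{2})|^2}\,,\qquad
\partial_rF_\nu(\tfrac\pi2)=\frac{2^{1-\nu}\sqrt\pi}{|\Gamma(\frac14+\frac{\nu+ip}{2})|^2}
\end{equation}
for real $\nu$. The reflection formula for the Gamma function then yields
\begin{equation}
\beta_\pm\gamma_\pm\big|_{\theta=\pi/2}=c\;\frac{\cosh\pi p\mp\cos\pi\mu}{\cosh\pi p\pm\cos\pi\mu}\,.
\end{equation}
By (\ref{s2}), $\alpha_\pm/\cos\theta$ tends to $(\beta_\pm\gamma_\pm-c)/2$ as $\theta\to\pi/2$. Therefore
\begin{equation}
\boxed{\;w(0)=\frac{(p^2+\mu^2)\cos^2\pi\mu}{\cosh^2\pi p-\cos^2\pi\mu}\,,\qquad
q(0)=\frac{(p^2+\mu^2)\cosh\pi p\,\cos\pi\mu}{\cosh^2\pi p-\cos^2\pi\mu}\,.\;}
\label{init}
\end{equation}
These expressions continue to complex $\mu$, the singularities at $\mu=\pm ip$ being removable.

No further condition is needed. Let $\cal U$ denote the square bracket on the right of (\ref{ode}). A solution continuous at $u=0$ satisfies
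\begin{equation}
q(u)=\frac1u\int_0^u\frac{du_1}{1-u_1}\Big[q(0)+\int_0^{u_1}du_2\;q\,{\cal U}\Big]\,,\qquad w(u)=w(0)+\int_0^u du_1\,q^2\,.
\label{int}
\end{equation}
The right hand sides define a contraction for small $|u|$, so the solution is unique and analytic at $u=0$. By Section 3.2 it has no singularity on $0\leq u<1$ as long as $|{\rm Re}\,\mu|<\frac12$.

\subsection{Painlev\'e VI}

Set $T=-\tan^2\theta$, so that $w_T=u^2q^2$. By (\ref{con}) and (\ref{prod}), the identity $\Lambda^2=4\beta_0\gamma_0\beta_1\gamma_1+(\beta_0\gamma_1-\beta_1\gamma_0)^2$ becomes
\begin{equation}
T^2(1-T)^2w_{TT}^2=4\mu^2w_T^2-4w_T\,(Tw_T-w)\left[c+w+(1-T)w_T\right].
\end{equation}
This is the $\sigma$-form of the sixth Painlev\'e equation \cite{JM} for $\sigma=-w-c/2$, with parameters $(\mu+ip,\mu-ip,0,0)$. A relation of the bulk corner problem to this equation was anticipated in \cite{CH}, by analogy with twist fields on the Poincar\'e disk \cite{PBT}.

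\section{Entropy at an arbitrary angle}

\subsection{The boundary-corner functions}

For a function of $p$ and $\mu$ we introduce the notation
\begin{equation}
\av{f}_n=\frac{1}{4\pi(n-1)}\sum_{k=1}^{n-1}\int_0^\infty dp\,f\big|_{\mu=\frac kn-\frac12}\,,\qquad
\av{f}_1=\frac14\int_0^\infty\frac{dt}{\cosh^2\pi t}\int_0^\infty dp\,f\big|_{\mu=it}\,.
\label{av}
\end{equation}
Combining (\ref{right}), (\ref{cont}), (\ref{dC}) and (\ref{wq}), we arrive at our main result,
\begin{equation}
\boxed{\;b_n^{D(N)}(\theta)=\pm\frac{n+1}{48n}+\int_0^{\cos^2\theta}du\left[\frac{\av{w}_n}{1-u}\pm\frac{\av{q}_n}{\sqrt{1-u}}\right].\;}
\label{main}
\end{equation}
The upper sign refers to the Dirichlet condition, and $w,q$ are the solution of (\ref{ode}) and (\ref{init}). With (\ref{SP}), this determines the entanglement entropy and all integer R\'enyi entropies for any angle, mass and dimension. The term with $w$ is one half of the bulk corner function of angle $2\theta$, in accordance with \cite{BW}. The term with $q$ distinguishes the two boundary conditions.

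\subsection{Convergence}

We now check that the integrals in (\ref{main}) converge. Let $\mu$ be real or imaginary, and put $t=|{\rm Im}\,\mu|$. The equations and the initial data are then real, and $w\geq w(0)>0$. Set $f=uq$ and $\xi=-\ln(1-u)$. Fix $\xi_0\geq1$ and let $\kappa=e^{-\xi_0-2}$. For $0<\xi<\xi_0+2$, equation (\ref{ode}) gives
\begin{equation}
f_{\xi\xi}={\cal V}f\,,\qquad{\cal V}\geq\frac1u\left[\kappa(p^2+2f^2)-t^2\right],\qquad f(0)=0\,.
\end{equation}

\medskip
\noindent{\bf 1.} The function $B=t/\sqrt\kappa+\sqrt{2/\kappa}\,(\xi_0+2-\xi)^{-1}$ obeys $B_{\xi\xi}\leq\kappa B^3$. Wherever $|f|>B$ we have $|f|_{\xi\xi}\geq\kappa|f|^3>B_{\xi\xi}$. Hence $|f|-B$ has no positive maximum, and $|f|\leq B$. In particular $|f|\leq(t+\sqrt2)/\sqrt\kappa$ for $\xi\leq\xi_0+1$.

\medskip
\noindent{\bf 2.} If $\kappa p^2\geq2t^2$, then ${\cal V}\geq\kappa p^2/2$. Comparison with an exponential improves the last bound by a factor $e^{-p\sqrt{\kappa/2}}$ for $\xi\leq\xi_0$.

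\medskip
\noindent{\bf 3.} To pass from $f$ to $q$ near $u=0$, let $\xi_*=1/(2+2t^2)$ and $Q=\sup_{\xi\leq\xi_*}|f|/\xi$. On this interval $u\geq\xi/2$, so $|f|+t^2Q\xi^2$ is convex. It also vanishes at the origin. This gives $Q\leq|f(\xi_*)|/\xi_*+Q/2$, that is $Q\leq2|f(\xi_*)|/\xi_*$.

\medskip
Altogether, for $\xi\leq\xi_0$ and with a constant depending only on $\xi_0$,
\begin{equation}
|q|\leq{\rm const}\,(1+t)^3\times
\begin{cases}1\,,&\kappa p^2<2t^2\,,\\ e^{-p\sqrt{\kappa/2}}\,,&\kappa p^2\geq2t^2\,.\end{cases}
\end{equation}
The relation $w(0)[c+w(0)]=q(0)^2$ implies $w\leq q(0)+\max(0,-c)+\sup q^2$. So $w$ also grows at most polynomially in $t$ and decays exponentially in $p$. Differentiating (\ref{int}) gives bounds of the same kind for all derivatives with respect to $u$. Thus the integrals (\ref{av}) converge absolutely, uniformly for $\theta$ away from zero, and may be differentiated under the integral sign.

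\section{Expansion around the right angle}

Write $w=\sum_jw_ju^j$ and $q=\sum_jq_ju^j$. Let $E=c+2w_0$, which satisfies $E^2=c^2+4q_0^2$. Equations (\ref{ode}) give
\begin{gather}
w_1=q_0^2\,,\qquad q_1=\tfrac12q_0(1+E)\,,\qquad w_2=\tfrac12q_0^2(1+E)\,,\nonumber\\
q_2=\tfrac16q_0\left[2+3E+6q_0^2+\tfrac12(c^2+\mu^2-p^2)\right].
\label{rec}
\end{gather}

\subsection{The leading coefficient}

We use the standard integral
\begin{equation}
\int_0^\infty\frac{\cos\lambda p\;dp}{\cosh\pi p+\cos\pi v}=\frac{\sinh\lambda v}{\sinh\lambda\,\sin\pi v}\,,\qquad|v|<1\,,
\end{equation}
with $v=\mu$ and $v=1-\mu$. Expanding in $\lambda$ we find, first for $0<\mu<\frac12$ and then by continuation,
\begin{gather}
\int_0^\infty dp\,(w_0+q_0)=\tfrac23\mu(1-\mu^2)\cot\pi\mu\,,\qquad
\int_0^\infty dp\,(w_0-q_0)=-\tfrac13\mu(1+2\mu^2)\cot\pi\mu\,,\nonumber\\
\int_0^\infty dp\;q_0\,(c^2+\mu^2-p^2)=\mu\cot\pi\mu\,.
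\label{lin}
\end{gather}
The coefficients of $(\theta-\pi/2)^2$ in $b_n$ are therefore, with $\mu_k=k/n-1/2$,
\begin{equation}
\sigma_n^D=\sum_{k=1}^{n-1}\frac{\mu_k(1-\mu_k^2)\cot\pi\mu_k}{6\pi(n-1)}\,,\qquad
\sigma_n^N=-\sum_{k=1}^{n-1}\frac{\mu_k(1+2\mu_k^2)\cot\pi\mu_k}{12\pi(n-1)}\,.
\end{equation}
For example, $\sigma_2^D=1/(6\pi^2)$ and $\sigma_2^N=-1/(12\pi^2)$. For $n=1$ we need the integrals $\int_0^\infty t\,dt/\sinh2\pi t=1/16$ and $\int_0^\infty t^3dt/\sinh2\pi t=1/128$. They give
\begin{equation}
\sigma_1^D=\frac{3}{128}\,,\qquad\sigma_1^N=-\frac{1}{128}\,.
\end{equation}
These are the values conjectured in \cite{BW}. Their sum is four times the bulk coefficient $1/256$ \cite{EH}, as it should be. We also see that the relation $S_n=\frac12(1+n^{-1})S_1$, which holds in all the examples of \cite{BS}, fails once the surface is tilted.

\subsection{Higher coefficients}

In this subsection $n=1$. From (\ref{lin}) we have $\av{w_0}=1/128$, $\av{q_0}=1/64$ and $\av{q_0(c^2+\mu^2-p^2)}=1/32$. The remaining averages factorize in the variables $x_\pm=\pi(p\pm t)$. With $C_p=\cosh\pi p$ and $C_t=\cosh\pi t$ one has $c=x_+x_-/\pi^2$ and
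\begin{gather}
C_p^2-C_t^2=\sinh x_+\sinh x_-\,,\qquad C_p^2+C_t^2=1+\cosh x_+\cosh x_-\,,\nonumber\\
2C_pC_t=\cosh x_++\cosh x_-\,.
\end{gather}
Both $q_0=c\,C_pC_t/(C_p^2-C_t^2)$ and $E=c\,(C_p^2+C_t^2)/(C_p^2-C_t^2)$ are even in $p$ and $t$ and symmetric under $p\leftrightarrow t$. For any such function,
\begin{equation}
\av{f}=\frac{1}{64\pi^2}\int_{\mathbb R^2}dx_+dx_-\,\frac{C_p^2+C_t^2}{C_p^2C_t^2}\,f\,.
\end{equation}
The integrals $I_{jk}=\int_{\mathbb R}dx\,x^j\cosh^kx/\sinh^jx$ that appear are
\begin{equation}
I_{20}=\frac{\pi^2}{3}\,,\quad I_{21}=\pi^2\,,\quad I_{30}=\frac{3\pi^2}{2}-\frac{\pi^4}{8}\,,\quad I_{31}=\frac{\pi^2}{2}\,,\quad I_{32}=\frac{3\pi^2}{2}+\frac{\pi^4}{8}\,,
\end{equation}
and we obtain
\begin{align}
\av{q_0^2}&=\frac{I_{20}^2+I_{21}^2}{64\pi^6}=\frac{5}{288\pi^2}\,,\qquad
\av{q_0^3}=\frac{I_{31}(I_{30}+I_{32})}{64\pi^8}=\frac{3}{128\pi^4}\,,\nonumber\\
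\av{q_0^2E}&=\frac{I_{30}^2+2I_{31}^2+I_{32}^2}{64\pi^8}=\frac{1}{2048}+\frac{5}{64\pi^4}\,,\nonumber\\
\av{q_0E}&=\frac18\int_0^\infty\!\!\int_0^\infty\frac{c^2\,dp\,dt}{C_pC_t}+\frac{I_{20}I_{21}}{16\pi^6}=\frac1{64}+\frac{1}{48\pi^2}\,.
\end{align}
In the last line we used $(C_p^2+C_t^2)^2=(C_p^2-C_t^2)^2+4C_p^2C_t^2$. Substitution in (\ref{rec}) and (\ref{main}) gives, with $u=\cos^2\theta$,
\begin{align}
b_1^D&=\frac1{24}+\frac{3u}{128}+\Big(\frac1{64}+\frac1{72\pi^2}\Big)u^2+\Big(\frac{51}{4096}+\frac1{72\pi^2}+\frac1{48\pi^4}\Big)u^3+O(u^4)\,,\\
b_1^N&=-\frac1{24}-\frac{u}{128}-\Big(\frac1{128}-\frac1{288\pi^2}\Big)u^2-\Big(\frac{29}{4096}-\frac1{288\pi^2}-\frac1{192\pi^4}\Big)u^3+O(u^4)\,.\nonumber
\end{align}

These expressions can be compared with the published lattice data. Since $b$ is expected to grow as $1/\theta$ at small angles \cite{B}, we re-expand the product
\begin{equation}
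\sin\theta\;b_1^D=\frac1{24}+\frac{u}{384}+\Big(\frac1{72\pi^2}-\frac1{768}\Big)u^2+\Big(\frac1{144\pi^2}+\frac1{48\pi^4}-\frac{11}{12288}\Big)u^3+O(u^4)\,.
\label{resum}
\end{equation}
The four terms shown, which contain no adjustable parameter, give the following values of $b_1^D$.
\begin{center}\small
\begin{tabular}{l|cccccc}
$\tan\theta$&$4$&$2$&$1$&$1/2$&$1/4$&$1/8$\\ \hline
Eq.~(\ref{resum})&0.043107&0.047172&0.060808&0.09800&0.1824&0.3576\\
Table II of \cite{B}&0.04310&0.04717&0.06080(9)&0.09798&0.182(4)&0.357(7)
\end{tabular}
\end{center}
The agreement extends to small angles, although we have not estimated the truncation error there.

\section{Inequalities for the boundary-corner functions}

We have seen that $w>0$ for both real and imaginary $\mu$. It follows from (\ref{main}) that, for $n=1,2,\dots$,
\begin{equation}
b_n^D(\theta)+b_n^N(\theta)>0\,,\qquad\theta\neq\pi/2\,.
\end{equation}
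In \cite{BS} the contributions of a Neumann wall and a parallel Dirichlet wall were found to cancel. The UV divergent terms are local and add up, so this cancellation happens only at the right angle.

For integer $n\geq2$ much more is true. In this case $\mu^2\geq0$, while $w(0)$ and $q(0)$ are positive. All operations in (\ref{int}) preserve the positivity of Taylor coefficients, so by induction $w_j>0$ and $q_j>0$ for every $j$. By Pringsheim's theorem, a series with positive coefficients is singular at the positive point of its circle of convergence. Since $w$ and $q$ are analytic on $[0,1)$, their series converge there. By monotone convergence they can be integrated term by term in (\ref{main}).

We conclude that $b_n^D$ and $b_n^D\pm b_n^N$ are power series in $\cos^2\theta$ which converge at every angle and have positive coefficients in all orders $j\geq1$. Every truncation is therefore a lower bound. In particular,
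\begin{align}
b_n^D(\theta)&\geq\frac{n+1}{48n}+\sigma_n^D\cos^2\theta\,,\nonumber\\
b_n^D(\theta)-b_n^N(\theta)&\geq\frac{n+1}{24n}+(\sigma_n^D-\sigma_n^N)\cos^2\theta\,,
\label{ineq}
\end{align}
with equality only at $\theta=\pi/2$.

\section{Monotonicity of the Robin flow at an arbitrary angle}

We finally switch on the Robin coupling $h\geq0$, for integer $n\geq2$. The sum of $1-e^{2\pi ik{\cal N}/n}$ over $k$ vanishes if $n$ divides $\cal N$ and equals $n$ otherwise. From (\ref{Sn}) and (\ref{FK}) we then have
\begin{equation}
S_n^{(h)}-S_n^D=\frac{n\,A(P)}{2(n-1)}\int_{\epsilon^2}^\infty\frac{ds}{s}\frac{e^{-m^2s}}{(4\pi s)^{(d-3)/2}}\int d^3X\,K_0^N\;\mathbb E\left[\mathbf 1_{{\cal N}\notin n\mathbb Z}\,\mathbf 1_{\ell>0}\,e^{-h\ell}\right].
\end{equation}
This is the Laplace transform of a positive measure on $\ell>0$. The total mass of the measure is $S_n^N-S_n^D$, which is finite and non-zero by (\ref{SP}) and (\ref{ineq}). Therefore
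\begin{equation}
(-\partial_h)^jS_n^{(h)}>0\,,\qquad h>0\,,\quad j=1,2,\dots\,.
\end{equation}
In particular the entropy decreases along the flow at any angle.

By dominated convergence $S_n^{(h)}\to S_n^D$ as $h\to\infty$ at fixed cut-off. This holds in $d=3$ as well; the different behaviour noted in \cite{BS} arises when $\epsilon$ is sent to zero first. The total decrease is proportional to $b_n^D-b_n^N$ and is given exactly by (\ref{main}). According to Section 7 it is smallest at the right angle and grows strictly as the surface is tilted.

\section{Conclusions}

We have found the contribution to the entropy of a free scalar from the intersection of a plane entangling surface with a Neumann or Dirichlet wall, at any angle and in any dimension. The two boundary conditions are described by a single Painlev\'e VI function, and the orthogonal result of \cite{BS} is the constant term in (\ref{main}). The solution establishes the coefficients $3/128$ and $-1/128$, gives the next two orders in closed form, and agrees with the existing lattice data.

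Several questions remain open. The positivity of all Taylor coefficients and the monotonicity in $h$ were shown only for integer $n\geq2$, and our arguments do not extend to $n=1$. We have not evaluated the small-angle coefficients in closed form. Finally, a finite Robin coupling introduces a scale at the boundary and prevents the reduction to the hemisphere, so that the exact dependence on $h$ at a general angle will require a further idea.

\end{document}
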